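\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\At}{\mathsf{At}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\up}[1]{\lceil #1\rceil_\Gamma}

\title{A Short Proof of the van Benthem Theorem\\ for Fuzzy Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wild, Schr\"oder, Pattinson and K\"onig proved that a fuzzy
  first-order formula of quantifier rank~$n$ that is non-expansive for
  behavioural distance is a uniform limit of fuzzy modal formulas of
  rank at most $3^n+1$. We give a short, elementary proof. It attaches
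  an integer counter to the states of a model, and writes down the
  approximating formulas from an explicit finite list. The proof lowers
  the rank to the optimal value~$2^n$ and also works over finite
  models. A supplementary argument replaces approximation by
  equivalence.
\end{abstract}

\section{Introduction}

In fuzzy logic~\cite{Zadeh65}, a statement holds to a degree between $0$
and~$1$. Fuzzy modal logics assign such degrees both to the properties
of states and to the transitions between them, and serve in particular
as description logics for vague knowledge~\cite{Straccia98}. Their
formulas translate into fuzzy first-order logic, and one would like to
recognize the image of the translation semantically. For two truth
values, \emph{van Benthem's theorem}~\cite{Benthem76} does this: the
modal properties are the first-order properties that respect
bisimilarity.

Wild, Schr\"oder, Pattinson and K\"onig~\cite{WSPK18} found the fuzzy
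counterpart for \emph{Zadeh semantics}, in which conjunction is minimum.
Bisimilarity is replaced by a \emph{behavioural distance}, and a formula
counts as bisimulation-invariant if its value varies by at most this
distance. Their theorem says that \emph{every bisimulation-invariant
  first-order formula can be approximated, uniformly over all models, by
  modal formulas of bounded rank}. The proof has two halves. One reduces
to finite depth, using Gaifman neighbourhoods, an
Ehrenfeucht--Fra\"iss\'e game on unions of copies of a model, and
unravelling. The other approximates at finite depth. It identifies three
pseudometrics in a simultaneous induction with versions of the
Arzel\`a--Ascoli and Stone--Weierstra\ss{} theorems, and then obtains
uniformity from the final chain of a functor.

We replace all of these tools by two observations. First, give each
state an integer counter that decreases along transitions and stops the
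system at~$0$. Starting at $2^n$ cuts the behaviour off at depth~$2^n$,
while starting at $-2^n$ leaves it intact, and \emph{$n$ nested
  quantifiers cannot tell these two starting values apart}. Second, for
a given accuracy one can \emph{list in advance finitely many modal
  formulas that detect behavioural distance at a given depth}. The
approximating formula is a disjunction of conjunctions of shifts of
these formulas. Since the list does not depend on a model, the
approximation is uniform from the start.

The proof occupies Sections~\ref{sec:approx}--\ref{sec:main}. It rests
on three lemmas, is given in full, and uses no external results. It
improves the rank bound from $3^n+1$ to~$2^n$, which is optimal. Two
questions are left open in~\cite{WSPK18}: whether the theorem holds over
finite models, and whether approximation can be strengthened to
equivalence. Both have positive answers. The first needs only a finite
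counter (Remark~\ref{rem:finite}). The second needs an additional
argument, which is in the appendix and plays no part in the proof of the
main theorem.

\paragraph{Related Work}
The statement we prove, and all the semantic notions in it, are due to
Wild et al.~\cite{WSPK18}. The theorem has been carried over to
probabilistic~\cite{WSPK19} and coalgebraic~\cite{WS21} settings, and
the density argument to general coalgebraic modal logics~\cite{KM18}. As
far as we know, these later proofs keep the original plan. We do not
claim their generality.

Passing through finite depth is the strategy of Rosen~\cite{Rosen97} and
Otto~\cite{Otto04a}, and Otto obtained the optimal exponential bound in
the two-valued case; see~\cite{Otto26} for a survey. Products with
auxiliary graphs are used as finite substitutes for unravelling
in~\cite{Otto04b}. Our Lemma~\ref{lem:counter} combines two standard
ideas: the distance-halving argument for successor structures and linear
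orders~\cite{Libkin04}, and the compatibility of first-order equivalence
with products~\cite{FV59}. We have not seen this combination used in
place of locality and unravelling.

The formulas of Section~\ref{sec:approx} are quantitative relatives of
the usual characteristic formulas for finite-depth bisimilarity. The
idea of finding a matching transition by applying $\Diamond$ to a
function of the form $r-d(a',\cdot)$ is taken
from~\cite[Section~5]{WSPK18}. Our final disjunction is a finite form of
McShane's extension formula~\cite{McShane34}, and has the same max--min
shape as the Stone--Weierstra\ss{} approximants
in~\cite{BW05,WSPK18}. Forster et al.~\cite{FSWKN26} compute
distinguishing formulas for given pairs of states, for a class of
distances that includes the one used here.

\section{Fuzzy Modal Logic}

We use the logics of~\cite{WSPK18}. Let $\At$ be a set of \emph{atoms}.
\emph{Modal formulas} and \emph{first-order formulas} are generated,
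respectively, by
\begin{align*}
  \theta &::= c \mid p \mid \theta\ominus c \mid \neg\theta
           \mid \theta\land\theta \mid \Diamond\theta,\\
  \phi &::= c \mid p(x) \mid R(x,y) \mid x=y \mid \phi\ominus c
         \mid \neg\phi \mid \phi\land\phi \mid \exists x.\,\phi,
\end{align*}
where $p\in\At$ and $c\in\mathbb{Q}\cap[0,1]$. The \emph{rank} of a
modal formula is $0$ for constants and $1$ for atoms; $\Diamond$ adds
one, and the other connectives take the maximum rank of their arguments.
The \emph{quantifier rank} of a first-order formula is the nesting depth
of its quantifiers.

A \emph{model} $\CA$ has a set $A$ of \emph{states}, a map
$p\colon A\to[0,1]$ for each atom, and a map $R\colon A\times A\to[0,1]$
giving the \emph{degrees} of transitions. Formulas take values in
$[0,1]$. A constant denotes itself, $\neg$ is $u\mapsto 1-u$, $\ominus c$
is $u\mapsto\max(u-c,0)$, $\land$ is minimum, $\exists$ is supremum,
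equality is $\{0,1\}$-valued, and
\[
  (\Diamond\theta)(a)=\sup_{a'\in A}\min\bigl(R(a,a'),\theta(a')\bigr).
\]
Disjunction is defined from $\neg$ and $\land$, and denotes maximum. For
rational $c\in[-1,1]$, the \emph{shift} $\theta\oplus c$ stands for
$\theta\ominus(-c)$ if $c\le0$, and for $\neg(\neg\theta\ominus c)$ if
$c>0$. It has the rank of $\theta$, and its value at $a$ is $\theta(a)+c$
truncated to $[0,1]$.

A state is always understood to come with its model. Thus `for all
states' means for all states of all models.

\section{Behavioural Distance and Counter Models}

\begin{defn}
  Let $\epsilon\ge0$. A relation $Z\subseteq A\times B$ between models
  $\CA$ and $\CB$ is an \emph{$\epsilon$-bisimulation} if for all
  $(a,b)\in Z$,
  \begin{enumerate}
  \item $|p(a)-p(b)|\le\epsilon$ for all $p\in\At$;
  \item if $R(a,a')>\epsilon$, then there is $b'$ with $(a',b')\in Z$
    and $R(b,b')\ge R(a,a')-\epsilon$;
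  \item if $R(b,b')>\epsilon$, then there is $a'$ with $(a',b')\in Z$
    and $R(a,a')\ge R(b,b')-\epsilon$.
  \end{enumerate}
  We write $a\sim_\epsilon b$ if some $\epsilon$-bisimulation contains
  $(a,b)$. The \emph{behavioural distance} is
  $d^G(a,b)=\inf\{\epsilon\mid a\sim_\epsilon b\}$.
\end{defn}

\noindent This is the distance of~\cite{WSPK18}, where the three clauses
appear as the rules of a game. Indeed, Duplicator wins that game by
staying inside an $\epsilon$-bisimulation, and conversely the positions
she wins form one. A formula $\phi(x)$ is \emph{bisimulation-invariant}
if $|\phi(a)-\phi(b)|\le d^G(a,b)$ for all states $a,b$; equivalently, if
\[
  a\sim_\epsilon b\quad\text{implies}\quad|\phi(a)-\phi(b)|\le\epsilon .
\]
Modal formulas have this property, by induction: the propositional
connectives are non-expansive, and clauses 2 and~3 handle $\Diamond$.
Hence so do their uniform limits. The van Benthem theorem is the converse
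for first-order formulas. Its proof uses a single model construction.

\begin{defn}
  The \emph{counter model} $\CA^\#$ of $\CA$ has state set
  $A\times\Int$, with
  \[
    p(a,i)=p(a)\quad\text{and}\quad
    R\bigl((a,i),(a',i-1)\bigr)=R(a,a')\qquad\text{for } i\neq0 .
  \]
  All other values of atoms and of $R$ are $0$. Given $\phi(x)$, we write
  $\phi(a,i)$ for its value at the state $(a,i)$ of~$\CA^\#$.
\end{defn}

\noindent For $k\ge0$, the state $(a,k)$ imitates $a$ for $k$ steps and
then goes blank. So $(a,k)\sim_\epsilon(b,k)$ expresses that $a$ and $b$
agree up to $\epsilon$ at depth~$k$. We show that
\begin{itemize}
\item every state property that respects agreement at depth $k$ can be
  modally approximated in rank~$k$ (Section~\ref{sec:approx}); and
\item every bisimulation-invariant formula of quantifier rank $n$
  satisfies $\phi(a)=\phi(a,2^n)$ (Section~\ref{sec:locality}).
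\end{itemize}

\section{Modal Approximation at Finite Depth}\label{sec:approx}

In this section $\At$ is finite. Fix an integer $N\ge1$, put
$\delta=1/N$ and $\Gamma=\delta\Int$, and let $\up{u}$ be the least
element of $\Gamma$ that is $\ge u$.

\begin{defn}
  The sets $T_j$ of \emph{tests} and $C_j$ of \emph{cones} are defined
  by recursion on~$j$.
  \begin{itemize}
  \item $T_0$ consists of the constants $0$ and $1$.
  \item $C_j$ consists of the formulas
    $\bigwedge_{\theta\in T_j}(\theta\oplus c_\theta)$ with all
    $c_\theta\in\Gamma\cap[-1,1]$.
  \item $T_{j+1}$ consists of the atoms, the formulas $\Diamond\pi$ with
    $\pi\in C_j$, and the negations of all these.
  \end{itemize}
  For states $a,b$, we put
  $d_j(a,b)=\max_{\theta\in T_j}|\theta(a)-\theta(b)|$.
\end{defn}

\noindent The sets $T_j$ and $C_j$ are finite, their members have rank at
most $j$, and $T_j$ is closed under negation up to equivalence. Cones can
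be made to peak at any state and at any height:

\begin{lem}\label{lem:cone}
  For every $j\ge 0$, every state $a$ and every $r\in[0,1]$, there is
  $\pi\in C_j$ such that
  \[
    \pi(a)\ge r\qquad\text{and}\qquad
    \pi(b)\le\max\bigl(0,\;r+\delta-d_j(a,b)\bigr)
    \quad\text{for all states } b .
  \]
\end{lem}
\begin{proof}
  Take $c_\theta=\up{r-\theta(a)}$, which lies in $[-1,1]$. Then
  $r\le\theta(a)+c_\theta\le r+\delta$ for every $\theta\in T_j$, so
  $\pi(a)\ge r$. Given $b$, closure under negation provides
  $\theta\in T_j$ with $\theta(b)=\theta(a)-d_j(a,b)$. For this test,
  $\theta(b)+c_\theta\le r+\delta-d_j(a,b)$.
\end{proof}

\begin{lem}\label{lem:tests}
  If $d_k(a,b)+k\delta<\epsilon$, then $(a,k)\sim_\epsilon(b,k)$.
\end{lem}
\begin{proof}
  Let $Z$ consist of all pairs $\bigl((a,j),(b,j)\bigr)$ in
  $\CA^\#\times\CB^\#$ with $j\ge0$ and $d_j(a,b)+j\delta<\epsilon$. We
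  check that $Z$ is an $\epsilon$-bisimulation. At $j=0$, all atoms and
  outgoing degrees vanish. Let $j>0$. Clause~1 holds because
  $\At\subseteq T_j$, and by symmetry it remains to check clause~2.

  A transition of degree $r>\epsilon$ from $(a,j)$ leads to some
  $(a',j-1)$ with $R(a,a')=r$. Let $\pi\in C_{j-1}$ be the cone given by
  Lemma~\ref{lem:cone} for $a'$ and~$r$. Then $(\Diamond\pi)(a)\ge r$.
  Since $\Diamond\pi\in T_j$,
  \[
    (\Diamond\pi)(b)\;\ge\; r-d_j(a,b)\;>\;r-\epsilon+j\delta .
  \]
  So for some $b'$, both $R(b,b')$ and $\pi(b')$ exceed the positive
  number $r-\epsilon+j\delta$. In particular $R(b,b')\ge r-\epsilon$.
  Moreover, Lemma~\ref{lem:cone} gives
  $r-\epsilon+j\delta<r+\delta-d_{j-1}(a',b')$, that is,
  $d_{j-1}(a',b')+(j-1)\delta<\epsilon$. Hence $Z$ relates $(a',j-1)$ to
  $(b',j-1)$.
\end{proof}

\begin{thm}\label{thm:approx}
  Let $f$ assign a value in $[0,1]$ to every state, in such a way that
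  $(a,k)\sim_\epsilon(b,k)$ implies $|f(a)-f(b)|\le\epsilon$. Then there
  is a modal formula $\psi$ of rank at most $k$ such that
  $f(b)\le\psi(b)\le f(b)+(k+1)/N$ for all states~$b$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:tests}, $f(a)\le f(b)+d_k(a,b)+k\delta$ for all
  $a,b$. For each state $a$, let $\pi_a\in C_k$ be the cone given by
  Lemma~\ref{lem:cone} for $a$ and $r=f(a)$. As $C_k$ is finite, only
  finitely many formulas occur as $\pi_a$. Let $\psi$ be their
  disjunction. Then $\psi(b)\ge\pi_b(b)\ge f(b)$, and for every~$a$,
  \[
    \pi_a(b)\le\max\bigl(0,\;f(a)+\delta-d_k(a,b)\bigr)
    \le f(b)+(k+1)\delta .\qedhere
  \]
\end{proof}

\section{Locality}\label{sec:locality}

We next bound what a first-order formula can see of the counters. Call
tuples $\bar s,\bar t\in\Int^m$ \emph{$n$-similar} if for all
$i,j\le m$ and all integers $e$,
\begin{equation}\label{eq:similar}
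  \begin{aligned}
    s_i-s_j=e&\iff t_i-t_j=e &\qquad&\text{whenever } |e|\le2^n,\\
    s_i=e&\iff t_i=e &&\text{whenever } |e|<2^n .
  \end{aligned}
\end{equation}

\begin{lem}\label{lem:counter}
  Let $\chi(x_1,\dots,x_m)$ have quantifier rank at most $n$, and let
  $\bar s,\bar t$ be $n$-similar. Then in $\CA^\#$, for all
  $a_1,\dots,a_m\in A$,
  \[
    \chi\bigl((a_1,s_1),\dots,(a_m,s_m)\bigr)
    =\chi\bigl((a_1,t_1),\dots,(a_m,t_m)\bigr).
  \]
\end{lem}
\begin{proof}
  We use induction on $\chi$, for all $m$ and $n$ at once. Atomic formulas
  depend on the counters only through the equations $s_i=0$, $s_i-s_j=0$
  and $s_i-s_j=1$, which \eqref{eq:similar} covers for every $n\ge0$.
  Constants and propositional connectives are immediate.

  For the quantifier, let $\bar s,\bar t$ be $(n+1)$-similar. We claim
  that for every $s'\in\Int$ there is $t'\in\Int$ such that
  $(\bar s,s')$ and $(\bar t,t')$ are $n$-similar. The new equations to
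  be matched are $s'-s_j=e$ with $|e|\le2^n$, and $s'=e$ with $|e|<2^n$.
  \begin{itemize}
  \item If $s'=s_i+h$ with $|h|\le2^n$, put $t'=t_i+h$. The new equations
    become $s_i-s_j=e-h$ with $|e-h|\le2^{n+1}$, and $s_i=e-h$ with
    $|e-h|<2^{n+1}$. These are matched by $(n+1)$-similarity.
  \item If $s'=h$ with $|h|<2^n$, put $t'=h$. The equations $s'-s_j=e$
    become $s_j=h-e$ with $|h-e|<2^{n+1}$, and are again matched. The
    others are matched because $t'=s'$.
  \item Otherwise $s'$ satisfies none of the new equations. Choose $t'$
    to satisfy none of them either; only finitely many values are
    excluded.
  \end{itemize}
  Now let $\chi=\exists y.\,\chi'$ with $\chi'$ of quantifier rank at
  most~$n$. By the claim and the induction hypothesis, the value of
  $\chi'$ at $y=(a',s')$ on the left is its value at $y=(a',t')$ on the
  right. So the left supremum is at most the right one, and by symmetry
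  they are equal.
\end{proof}

\begin{cor}\label{cor:local}
  Let $\phi(x)$ have quantifier rank $n$ and take equal values at
  $\sim_0$-related states. Then $\phi(a)=\phi(a,2^n)$ for all states~$a$.
\end{cor}
\begin{proof}
  A negative counter never reaches $0$, so
  $\{(a,(a,i))\mid a\in A,\ i<0\}$ is a $0$-bisimulation between $\CA$
  and $\CA^\#$. The one-element tuples $-2^n$ and $2^n$ are $n$-similar.
  Hence $\phi(a)=\phi(a,-2^n)=\phi(a,2^n)$.
\end{proof}

\section{A Fuzzy van Benthem Theorem}\label{sec:main}

Since $2^n\le3^n+1$, the following contains the main theorem
of~\cite{WSPK18}.

\begin{thm}[Fuzzy van Benthem theorem]\label{thm:main}
  Let $\phi(x)$ be a bisimulation-invariant first-order formula of
  quantifier rank~$n$. For every $\eta>0$ there is a modal formula $\psi$
  of rank at most $2^n$ such that $|\phi(a)-\psi(a)|\le\eta$ for all
  models $\CA$ and all $a\in A$.
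\end{thm}
\begin{proof}
  We may assume that $\At$ consists of the finitely many atoms in~$\phi$.
  Invariance persists over this smaller set, because interpreting the
  other atoms as $0$ preserves $\epsilon$-bisimulations. Put $k=2^n$. If
  $(a,k)\sim_\epsilon(b,k)$, then by Corollary~\ref{cor:local} and
  invariance,
  \[
    |\phi(a)-\phi(b)|=|\phi(a,k)-\phi(b,k)|\le\epsilon .
  \]
  Apply Theorem~\ref{thm:approx} with $f=\phi$ and $N\ge(k+1)/\eta$.
\end{proof}

\begin{rem}
  The rank $2^n$ is optimal, by the usual doubling example
  (cf.~\cite{Otto04a}). Put $\rho_0(x,y)=R(x,y)$, $\phi_0(x)=p(x)$, and
  \[
    \rho_{n+1}(x,y)=\exists z.\,(\rho_n(x,z)\land\rho_n(z,y)),\qquad
    \phi_{n+1}(x)=\exists y.\,(\rho_n(x,y)\land\phi_n(y)).
  \]
  Then $\phi_n$ has quantifier rank $n$ and is equivalent to
  $\Diamond^{2^n-1}p$. At the start of a path of $2^n-1$ transitions of
  degree~$1$, it returns the value of $p$ at the end. Modal formulas of
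  rank below $2^n$ do not depend on that value, so they cannot
  approximate $\phi_n$ with error below~$1/2$.
\end{rem}

\begin{rem}\label{rem:finite}
  Theorem~\ref{thm:main} remains true if both hypothesis and conclusion
  are restricted to finite models. Take counters in the finite group
  $\Int/M\times\Int/2$, with $M>2^{n+1}$ large in terms of~$n$, and read
  an integer $e$ as $(e,0)$. Then $\CA^\#$ is finite whenever $\CA$ is.
  Section~\ref{sec:approx} uses only the counters $0,\dots,2^n$, and
  applies verbatim with states ranging over finite models.
  Lemma~\ref{lem:counter} uses only the group laws and, in its third
  case, the existence of a counter that is not excluded. For $\phi$ and
  its subformulas, the tuples have length at most $n+1$, so the number of
  excluded counters is bounded in terms of~$n$. In
  Corollary~\ref{cor:local}, the counters $(i,1)$, which never reach
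  $(0,0)$, replace the negative integers, and $(0,1)$ replaces $-2^n$.
\end{rem}

\noindent With some more work, carried out in the appendix, the same
cones yield an exact definition, and under a weaker hypothesis.

\begin{thm}\label{thm:exact}
  A first-order formula $\phi(x)$ of quantifier rank $n$ that takes equal
  values at $\sim_0$-related states is equivalent to a modal formula of
  rank at most~$2^n$. The same holds over finite models.
\end{thm}

\section{Conclusions}

The fuzzy van Benthem theorem follows from an induction on first-order
formulas over counter models and a one-step check on an explicit finite
family of modal formulas. The first ingredient works for arbitrary
truth-functional connectives, so it also reduces the classical van
Benthem--Rosen theorem to its finite-depth case. The second uses the
sup--min form of $\Diamond$, and we make no claim about probabilistic
modalities or about a characterization for \L{}ukasiewicz semantics.

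\appendix
\section{Exact Definability}

This appendix proves Theorem~\ref{thm:exact}; it is not needed for
Theorem~\ref{thm:main}. We compare states by a directed relation, in the
spirit of~\cite{KR97}, and use the standard device of turning such a
relation into a model. The rescaling of truth values in the last step is
familiar from G\"odel logic.

Let $\phi$ be as in the theorem, restrict $\At$ to its atoms, and put
$k=2^n$. Choose $N$ such that all constants in $\phi$ lie in $\Gamma$.
Given thresholds $0\le\alpha<\beta\le1$, write $u\sqsubseteq v$ for reals
$u,v$ if
\[
  \sigma u+c\ge\beta\ \Longrightarrow\ \sigma v+c>\alpha
  \qquad\text{for all } c\in\Gamma,\ \sigma\in\{1,-1\}.
\]
For states of one model $\CA$, write $a\mathrel{Z_j}b$ if
$\theta(a)\sqsubseteq\theta(b)$ for all $\theta\in T_j$. These relations
are reflexive, and passing to the thresholds $1-\beta<1-\alpha$ replaces
them by their converses. As $T_j$ is closed under negation and
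$1\in\Gamma$,
\begin{equation}\label{eq:Z}
  a\mathrel{Z_j}b\iff
  \theta(b)+\up{\beta-\theta(a)}>\alpha\ \text{ for all }\theta\in T_j .
\end{equation}

\begin{lem}\label{lem:match}
  Let $a\mathrel{Z_{j+1}}b$, and write $u=R(a,a')$, $v=R(b,b')$. For
  every $a'$ there is $b'$ with $a'\mathrel{Z_j}b'$ such that $u\le v$ or
  $u\sqsubseteq v$. For every $b'$ there is $a'$ with
  $a'\mathrel{Z_j}b'$ such that $v\le u$ or $u\sqsubseteq v$.
\end{lem}
\begin{proof}
  The second claim is the first for the thresholds $1-\beta<1-\alpha$.
  For the first, put $c=\up{\beta-u}$. It suffices to find $b'$ with
  $a'\mathrel{Z_j}b'$ and $v+c>\alpha$: this gives the implications with
  $\sigma=1$, and those with $\sigma=-1$ are automatic if $v<u$.

  If $c>\alpha$, take $b'=a'$. Otherwise put
  $c_\theta=\up{\beta-\theta(a')}$ and
  $\pi=\bigwedge_{\theta\in T_j}(\theta\oplus(c_\theta-c))$. Since
  $|u-\theta(a')|\le1$, we have $|c_\theta-c|\le1$, so $\pi\in C_j$. From
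  $\beta-c\le u\le1$ we get $\pi(a')\ge\beta-c$ and then
  $(\Diamond\pi)(a)\ge\beta-c$. As $\Diamond\pi\in T_{j+1}$, it follows
  that $(\Diamond\pi)(b)>\alpha-c\ge0$. So for some $b'$, both $v$ and
  $\pi(b')$ exceed $\alpha-c$. The latter gives
  $\theta(b')+c_\theta>\alpha$ for all $\theta\in T_j$, so
  $a'\mathrel{Z_j}b'$ by~\eqref{eq:Z}.
\end{proof}

\begin{lem}\label{lem:transfer}
  If $a_0\mathrel{Z_k}b_0$ and $\phi(a_0)>\beta$, then
  $\phi(b_0)\ge\alpha$.
\end{lem}
\begin{proof}
  Define two models $\CW_1,\CW_2$ on the set of triples $(a,b,j)$ with
  $0\le j\le k$ and $a\mathrel{Z_j}b$. For $j>0$, an atom $p$ has value
  $p(a)$ in $\CW_1$ and $p(b)$ in $\CW_2$. The transition from
  $(a,b,j+1)$ to $(a',b',j)$ has degree $u=R(a,a')$ in $\CW_1$ and
  $v=R(b,b')$ in $\CW_2$ if $u\sqsubseteq v$, and degree $\min(u,v)$ in
  both otherwise. All remaining values are $0$.

  The maps $(a,b,j)\mapsto(a,j)$ on $\CW_1$ and $(a,b,j)\mapsto(b,j)$ on
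  $\CW_2$ are $0$-bisimulations into $\CA^\#$. Indeed, they preserve
  atoms and do not decrease degrees, and by Lemma~\ref{lem:match} each
  transition of positive degree out of an image is matched with the same
  degree. By Corollary~\ref{cor:local}, the values of $\phi$ at
  $(a_0,b_0,k)$ in $\CW_1$ and $\CW_2$ are therefore $\phi(a_0)$ and
  $\phi(b_0)$.

  Let $S$ be the set of pairs $(u,v)$ of reals such that
  $\sigma u+c>\beta$ implies $\sigma v+c\ge\alpha$ for all $c\in\Gamma$
  and $\sigma=\pm1$. It contains $\sqsubseteq$, hence the diagonal. It is
  closed under change of sign and under adding $(c,c)$ for $c\in\Gamma$.
  It is also closed under coordinatewise suprema of non-empty bounded
  families: for $\sigma=1$ the premise passes to some member of the
  family, and for $\sigma=-1$ to all members. The quantifier, and the
  connectives with constants in $\Gamma$, are composed of these
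  operations. Under any assignment, the two values of an atomic formula
  in $\CW_1,\CW_2$ are related by $\sqsubseteq$. So by induction
  $(\phi(a_0),\phi(b_0))\in S$. Take $\sigma=1$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  For $\pi\in C_k$, let $r_\pi$ be the largest $r\in[0,1]$ such that
  $\min(r,\pi(b))\le\phi(b)$ for all states $b$. We show that
  \[
    \phi(a)=\max_{\pi\in C_k}\min(r_\pi,\pi(a))\qquad\text{for all states } a,
  \]
  and that each $r_\pi$ is rational. Then
  $\bigvee_{\pi\in C_k}(r_\pi\land\pi)$ is the required formula.

  The inequality $\ge$ holds by definition. For $\le$, let
  $0<\beta<\phi(a)$ and
  $\pi=\bigwedge_{\theta\in T_k}(\theta\oplus\up{\beta-\theta(a)})$. Then
  $\pi(a)\ge\beta$, so it suffices to show $r_\pi\ge\beta$. If this fails,
  there are a state $b$ and a number $\alpha$ with
  $\phi(b)<\alpha<\min(\beta,\pi(b))$. We may assume that $a$ and $b$ lie
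  in one model, since the injections into a disjoint union are
  $0$-bisimulations and so preserve $\phi$ and all modal formulas. Now
  $\pi(b)>\alpha$ gives $a\mathrel{Z_k}b$ by~\eqref{eq:Z}, contradicting
  Lemma~\ref{lem:transfer}.

  For rationality, let $h$ be an increasing bijection of $\mathbb{R}$ with
  $h(-u)=-h(u)$ and $h(u+\delta)=h(u)+\delta$. Then $h$ fixes $\Gamma$
  pointwise and commutes with suprema and with all connectives that have
  constants in $\Gamma$. Applying $h$ to all values of atoms and of $R$
  permutes the models, and transforms the values of $\phi$ and $\pi$
  by~$h$. Hence $h(r_\pi)=r_\pi$. Every increasing bijection of
  $[0,\delta/2]$ extends to such an $h$, so only the multiples of
  $\delta/2$ are fixed by all of them. Thus $r_\pi$ is such a multiple.

  Over finite models, use the counters of Remark~\ref{rem:finite}; all
  other constructions above preserve finiteness.
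\end{proof}

\end{document}
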